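\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathrm m}
\newcommand{\de}{\mathrm d}
\newcommand{\q}{\mathfrak q}
\newcommand{\e}{\varepsilon}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lip}{lip}

\title[The Minkowski inequality in $\CD$ spaces]{The sharp Minkowski inequality in non-negatively curved $\CD$ spaces and rigidity of capacity growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the sharp Minkowski inequality for the total mean curvature in essentially non-branching $\CD(0,N)$ spaces with Euclidean volume growth. This carries a theorem of Benatti, Fogagnolo and Mazzieri from Riemannian manifolds to $\RCD$ spaces and to reversible Finsler manifolds. We derive it from a Brunn--Minkowski inequality for the $1$-capacity of the parallel sets of an arbitrary bounded set. In an $\RCD(0,N)$ space with $N>2$, equality in the latter forces the space to be a cone outside a compact set.
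\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Minkowski's inequality says that balls have the least total mean curvature among convex bodies in $\mathbb R^N$ of given surface area. Guan and Li \cite{GL09} extended it to star-shaped mean convex domains. Huisken extended it to outward minimizing domains by means of the weak inverse mean curvature flow of \cite{HI01} (see \cite{FS14}), and Agostiniani, Fogagnolo and Mazzieri \cite{AFM22} gave a proof based on $p$-harmonic functions. Benatti, Fogagnolo and Mazzieri \cite{BFM21} then treated complete $N$-manifolds with non-negative Ricci curvature and asymptotic volume ratio $\theta>0$. They showed that every bounded smooth domain $\Omega$, with strictly outward minimizing hull $\Omega^*$, satisfies
\begin{equation}\label{bfm}
\int_{\partial\Omega}|H|\geq (N-1)(N\omega_N\theta)^{\frac1{N-1}}\,|\partial\Omega^*|^{\frac{N-2}{N-1}}.
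\end{equation}

The goal of this article is to decide whether \eqref{bfm} survives under synthetic Ricci bounds. Several neighbouring results do. The sharp isoperimetric inequality holds in $\CD(0,N)$ spaces \cite{BK23}. The Heintze--Karcher inequality, which controls the $L^{N-1}$-norm of the mean curvature from below, holds in the essentially non-branching ones \cite{Ket20}. Gigli and Violo \cite{GV23} proved monotonicity formulas for harmonic functions in $\RCD(0,N)$ spaces. The $L^1$-estimate \eqref{bfm}, however, rests on second order identities for $p$-harmonic functions as $p\to1$. To our knowledge it has remained open even for Alexandrov spaces and Ricci limits.

Throughout, $N\in[2,\infty)$, and $(X,\de,\m)$ is an essentially non-branching $\CD(0,N)$ space with full support and
\[
\theta:=\lim_{t\to\infty}\frac{\m(B_t(x))}{\omega_Nt^N}>0 .
\]
We abbreviate
\[
n=N-1,\qquad \nu=\frac{N-2}{N-1}=1-\frac1n,\qquad \Gamma=(N\omega_N\theta)^{1/n}.
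\]
For $A\subset X$ let $\de_A$ be the distance from $A$. Put $A_s=\{\de_A<s\}$ for $s>0$, and $A_0=A$. The $1$-capacity of a bounded set is
\[
\Cp(A)=\inf\Big\{\int\lip f\,d\m:\ f\text{ Lipschitz with compact support},\ f\geq1\text{ on }A\Big\},
\]
where $\lip f$ is the local slope. In the setting of \eqref{bfm} one has $\Cp(\Omega)=|\partial\Omega^*|$ \cite{FM22}.

Our main result is a Brunn--Minkowski inequality for this quantity.

\begin{theorem}\label{main1}
For every bounded set $A\neq\emptyset$ and every $s>0$,
\begin{equation}\label{bm}
\Cp(A_s)^{\frac1{N-1}}\geq\Cp(A)^{\frac1{N-1}}+(N\omega_N\theta)^{\frac1{N-1}}\,s .
\end{equation}
\end{theorem}

\begin{remark}
Together with Lemma \ref{cap}(iii) below, this gives the Steiner inequality
\begin{equation}\label{steiner}
\m(A_s\setminus\overline A)\geq\theta\omega_N\big((r+s)^N-r^N\big),\qquad r=\Cp(A)^{1/n}/\Gamma .
\end{equation}
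Letting $s\to\infty$ shows that there is no space $X$ in which the constant in \eqref{bm} can be improved. Capacity cannot be replaced by perimeter in \eqref{bm}, as a Euclidean ball with many small holes shows.
\end{remark}

To speak of mean curvature we follow Ketterer \cite{Ket21} and read it off from the Laplacian of the distance function. Let $\Delta\de_A$ be the density of the absolutely continuous part of this Laplacian on $X\setminus\overline A$ (Section \ref{sec:lap}). We define the \emph{total positive mean curvature} of $A$ by
\[
\mathcal M(A)=\liminf_{s\downarrow0}\frac1s\int_{A_s\setminus\overline A}(\Delta\de_A)^+\,d\m .
\]
No regularity of $A$ is needed. For a smooth domain, $\mathcal M(\Omega)=\int_{\partial\Omega}H^+$.

\begin{theorem}[Minkowski inequality]\label{main2}
For every bounded set $A\neq\emptyset$,
\[
\mathcal M(A)\geq(N-1)(N\omega_N\theta)^{\frac1{N-1}}\Cp(A)^{\frac{N-2}{N-1}} .
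\]
If $A$ is a Borel set with $\Per(A)\le\Per(G)$ for all bounded Borel sets $G\supset A$, then $\Cp(A)$ can be replaced by $\Per(A)$.
\end{theorem}

The theorem covers all $\RCD(0,N)$ spaces with $\theta>0$, collapsed or not. It also covers smooth spaces that are not Riemannian, by \cite{Oht09}.

\begin{corollary}
Let $M$ be a complete reversible Finsler manifold with a smooth measure, $\mathrm{Ric}_N\geq0$ and $\theta>0$. Let $\Omega$ be a bounded smooth domain with weighted mean curvature $H$ and induced boundary measure $\sigma$. Then $\int_{\partial\Omega}H^+d\sigma\geq n\Gamma\Cp(\Omega)^\nu$.
\end{corollary}

In $\RCD$ spaces we characterize equality in \eqref{bm}.

\begin{theorem}\label{main3}
Let $X$ be $\RCD(0,N)$ with $N>2$. Let $A\neq\emptyset$ be bounded and $r=\Cp(A)^{1/n}/\Gamma$. Equality holds in \eqref{bm} for some $s>0$ if and only if there is a compact set $A^*\supset A$ with
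\begin{equation}\label{cone}
\mathbf\Delta\de_{A^*}=\frac{N-1}{r+\de_{A^*}}\,\m\quad\text{on }X\setminus A^* .
\end{equation}
In that case equality holds for all $s>0$. Moreover, there is a measure preserving, bijective local isometry from $X\setminus A^*$ onto $Y\setminus\overline B_r(o)$, where $Y$ is the Euclidean $N$-cone, with tip $o$, over an $\RCD(N-2,N-1)$ space.
\end{theorem}

\begin{remark}
The assumption $N>2$ is needed, since every convex body in $\mathbb R^2$ gives equality in \eqref{bm}. We do not discuss equality in Theorem \ref{main2}.
\end{remark}

Our starting point is the principle behind \cite[Section 3]{Ket21} (see also \cite{BKMW20}). A mean curvature bound is an initial condition for the densities on the needles of the distance function, and concavity carries it to all parallel sets. Laplacian bounds of this kind were proved for perimeter minimizers and isoperimetric sets in $\RCD$ spaces in \cite{MS21,APPS22}.

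We apply the principle to minimizers of the nonlocal perimeter $\m(E_\e\setminus E)/\e$, a functional of the type studied in \cite{CMP12}. For these sets the initial condition follows from a direct comparison, without second order calculus. We then enlarge a given set in many small steps, which take the place of the inverse mean curvature flow. If the total mean curvature were too small, the volume would grow too fast for the isoperimetric inequality. The sharp estimate for one step holds only at distances much larger than the step. We therefore use finitely many widely separated step sizes, from the finest to the coarsest.

Section 2 collects background material. Section 3 derives mean curvature bounds from minimality. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and Theorem \ref{main3} in Section 5.

\section{Preliminaries}

\subsection{Curvature-dimension condition}
We refer to \cite{Stu06,LV09} and \cite[Section 2]{Ket21} for the definitions. $\RCD$ spaces are essentially non-branching \cite{RS14}. The space $X$ is proper, geodesic and unbounded. In particular $(A_s)_t=A_{s+t}$. The Bishop--Gromov inequality gives
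\begin{equation}\label{bg}
\m(B_t(x))\geq\theta\omega_Nt^N\qquad\text{for all }x\in X,\ t>0.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BK23}}]\label{bk}
Every bounded Borel set $E$ satisfies
\[
\liminf_{t\downarrow0}\frac{\m(E_t\setminus E)}t\geq N(\omega_N\theta)^{1/N}\m(E)^{n/N}=\big(N\Gamma\,\m(E)\big)^{n/N}.
\]
\end{theorem}

\subsection{$1D$-localization}
We use the needle decomposition of Cavalletti and Mondino \cite[Section 3]{CM20}. Property (c) goes back to \cite[Theorem 7.10]{CMi21}; see also \cite[Section 2.5]{Ket21}.

\begin{theorem}\label{loc}
Let $u:X\to\mathbb R$ be $1$-Lipschitz, and let $\mathcal T$ be the set of $x$ such that $|u(x)-u(y)|=\de(x,y)$ for some $y\neq x$. There is a probability space $(Q,\q)$ with a measurable family of unit speed geodesics $\gamma_\alpha:(a_\alpha,b_\alpha)\to X$ (needles) and densities $h_\alpha>0$ such that:
\begin{enumerate}
\item[(a)] the needles are pairwise disjoint and $u(\gamma_\alpha(t))=t$;
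\item[(b)] $\m|_{\mathcal T}=\int_Q(\gamma_\alpha)_\#(h_\alpha\,dt)\,d\q(\alpha)$, and each $h_\alpha^{1/n}$ is concave;
\item[(c)] if $x$ lies on a needle and $|u(x)-u(y)|=\de(x,y)$, then $y$ lies in the closure of that needle.
\end{enumerate}
\end{theorem}

We extend $\gamma_\alpha$ and $h_\alpha$ continuously to finite endpoints.

\subsection{Laplacian of distance functions}\label{sec:lap}
For $u=\de_A$ we have $\mathcal T\supset X\setminus\overline A$ and $a_\alpha=0$. By (b), the level sets $\{\de_A=t\}$, $t>0$, are $\m$-negligible. By \cite[Corollary 4.16]{CM20}, a distributional Laplacian of $\de_A$ on $X\setminus\overline A$ is
\begin{equation}\label{rep}
\mathbf\Delta\de_A=(\log h_\alpha)'\,\m-\int_{\{b_\alpha<\infty\}}h_\alpha(b_\alpha)\,\delta_{\gamma_\alpha(b_\alpha)}\,d\q(\alpha).
\end{equation}
The second term is singular, and we write $\Delta\de_A=(\log h_\alpha)'$. In $\RCD$ spaces the distributional Laplacian is unique, and $|\nabla f|=\lip f$ a.e.\ for Lipschitz $f$ \cite{Che99}.

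\begin{theorem}[{\cite[Section 5]{GV23}}]\label{gv}
Let $X$ be $\RCD(0,N)$, and let $U\subset X$ be open with bounded boundary. Let $v>0$ be locally Lipschitz on $U$ with $\mathbf\Delta v=N\m$ and $|\nabla\sqrt{2v}|=1$ a.e. Assume $v_0:=\limsup_{x\to\partial U}v(x)<\infty$ and $\{v>v_0\}\neq\emptyset$. Then there is a measure preserving, bijective local isometry from $\{v>v_0\}$ onto $Y\setminus\overline B_{\sqrt{2v_0}}(o)$, where $Y$ is the Euclidean $N$-cone over an $\RCD(N-2,N-1)$ space.
\end{theorem}

\subsection{Capacity and nonlocal perimeter}
Since $\Cp(A)=\Cp(\overline A)$, it suffices to consider Borel sets. From now on $A,E,F,G,U$ denote non-empty bounded Borel sets. For $\e>0$ put
\[
P_\e(E)=\frac{\m(E_\e)-\m(E)}{\e},\qquad C_\e(A)=\inf_{U\supset A}P_\e(U).
\]
We call $E$ an \emph{$\e$-hull} if $P_\e(E)=C_\e(E)$. Since $(E\cup F)_\e=E_\e\cup F_\e$ and $(E\cap F)_\e\subset E_\e\cap F_\e$, the functional $P_\e$ is submodular:
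\begin{equation}\label{sub}
P_\e(E\cup F)+P_\e(E\cap F)\le P_\e(E)+P_\e(F).
\end{equation}
Applying Theorem \ref{bk} to $E_t$ and integrating over $t\in(0,\e)$ gives
\begin{equation}\label{iso}
\m(E)\le \frac{P_\e(E)^{N/n}}{N\Gamma}.
\end{equation}
The next lemma is in the spirit of \cite{ADG17}.

\begin{lemma}\label{cap}
\begin{enumerate}
\item[(i)] $\Cp(A)\le C_\e(A)$, and $C_\e(A)\to\Cp(A)$ as $\e\downarrow0$.
\item[(ii)] \eqref{sub} and \eqref{iso} hold with $\Cp$ in place of $P_\e$.
\item[(iii)] If $g$ is Lipschitz with bounded sublevel sets, then
\[
\int_a^b\Cp(\{g\le t\})\,dt\le\int_{\{a<g<b\}}\lip g\,d\m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(t+\sigma-g)/\sigma$, truncated to $[0,1]$, shows that
\[
\Cp(\{g\le t\})\le\frac1\sigma\int_{\{t\le g\le t+\sigma\}}\lip g\,d\m .
\]
Integrating over $t\in(a,b-\sigma)$ and letting $\sigma\downarrow0$ proves (iii). The choice $g=\de_U$, $(a,b)=(0,\e)$ gives $\Cp(A)\le C_\e(A)$.

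If $f$ is admissible for $\Cp(A)$ and $0\le f\le1$, then
\[
C_\e(A)\le\int_0^1P_\e(\{f>t\})\,dt=\int\frac{\sup_{B_\e(x)}f-f(x)}{\e}\,d\m(x).
\]
The integrands are uniformly bounded and have uniformly bounded support. Fatou's lemma gives $\limsup_{\e\downarrow0}C_\e(A)\le\int\lip f\,d\m$, which proves (i). Finally, \eqref{sub} and \eqref{iso} pass to $C_\e$, and then to the limit.
\end{proof}

\begin{lemma}\label{exist}
Let $H\geq0$, let $W$ be a bounded Borel set, and let $L\supset E$ be any Borel set. Then $\mathcal F(G)=P_\e(G)-H\m(G\cap W)$ attains its infimum among bounded Borel sets $G$ with $E\subset G\subset L$.
\end{lemma}

\begin{proof}
Let $I$ be the infimum, and choose $G^k$ with $\mathcal F(G^k)\le I+2^{-k}$. By \eqref{sub} and induction, $\mathcal F(G^k\cap\dots\cap G^l)\le I+2^{1-k}$. The functional is lower semicontinuous along decreasing sequences. So the same bound holds for $T^k=\bigcap_{l\geq k}G^l$.

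The sets $T^k$ increase to a set $T$, and $T^k_\e$ increases to $T_\e$. The values $P_\e(T^k)$ are bounded, so $\m(T_\e)<\infty$ by \eqref{iso}. Hence $T$ is bounded, by \eqref{bg}, and $\mathcal F(T)=\lim\mathcal F(T^k)=I$.
\end{proof}

\section{Synthetic upper mean curvature bounds from minimality}

In this section $\e>0$ is fixed.

\begin{definition}
Let $H\geq0$. We write $E\prec_HF$ if $E\subset F$ and
\[
P_\e(F)-P_\e(G)\le H\m(F\setminus G)\qquad\text{whenever }E\subset G\subset F .
\]
\end{definition}

This is a weak way of saying that $F$ has mean curvature at most $H$ away from $E$. If $Z\subset F_\e\setminus E_\e$ is Borel, then $G=F\setminus Z_\e$ contains $E$, and $G_\e$ misses $Z$. Hence $E\prec_HF$ implies
\begin{equation}\label{hall}
\m(Z)\le\m(F_\e\setminus G_\e)\le(1+\e H)\,\m(F\cap Z_\e).
\end{equation}

To turn \eqref{hall} into a statement about needles, we localize with respect to the $1$-Lipschitz function
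\[
u(x)=\sup_{y\notin F_\e}\big(\de_F(y)-\de(x,y)\big).
\]
We have $u\le\de_F$, with equality outside $F_\e$. Since $X$ is geodesic, $u=\e-\de_{X\setminus F_\e}<\e$ on $F_\e$. Joining a point to a nearest point of $\overline F$ or of $X\setminus F_\e$, respectively, we see that $\mathcal T=X$. By (c) we also see:
\begin{itemize}
\item if $b_\alpha>\e$, then $a_\alpha\le0$ and $\de_F(\gamma_\alpha(t))=t$ for $t\in[0,b_\alpha)$;
\item if $a_\alpha<0$, then $b_\alpha\geq\e$.
\end{itemize}

\begin{lemma}\label{needle}
Let $E\prec_HF$. For $\q$-a.e.\ needle that meets the open set $O=\{\de_E>\de_F>\e\}$,
\begin{equation}\label{ratio}
\frac{h_\alpha(t+\e)}{h_\alpha(t)}\le\exp\Big(\frac{\e H}{1+Ht/n}\Big)\qquad\text{for }0<t<b_\alpha-\e .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $h_\alpha(\e)\le(1+\e H)h_\alpha(0)$ for almost every such needle. Otherwise the points of $O$ on needles violating this inequality form a set of positive measure. Choose a compact subset $K$ of positive measure. Let $S$ be the set of $\alpha$ whose needle meets $K$, so that $\q(S)>0$.

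The set $R=\{x:\ u(y)-u(x)=\de(x,y)\text{ for some }y\in K\}$ is closed. For $\tau\in(0,\e)$, property (c) gives
\begin{align*}
K'&:=R\cap\{u=\e\}=\{\gamma_\alpha(\e):\alpha\in S\},\\
Z^\tau&:=R\cap\{\e-\tau<u<\e\}=\{\gamma_\alpha(t):\alpha\in S,\ \e-\tau<t<\e\}.
\end{align*}
The function $\de_E-u$ is non-increasing along needles, so $\de_E>\e$ on the compact set $K'$. Hence $Z^\tau\subset F_\e\setminus E_\e$ for small $\tau$. Moreover,
\[
F\cap (Z^\tau)_\e\subset W^\tau:=\{u\le0,\ \de_{K'}<\e+\tau\}\subset\{-\tau<u\le0\}.
\]
By \eqref{hall} and Fatou's lemma,
\begin{equation}\label{fatou}
\int_Sh_\alpha(\e)\,d\q\le\liminf_{\tau\downarrow0}\frac{\m(Z^\tau)}\tau\le(1+\e H)\limsup_{\tau\downarrow0}\frac{\m(W^\tau)}\tau .
\end{equation}

Only needles $\gamma_\beta$ with $a_\beta<0$ meet $W^\tau$. If $\de_{K'}(\gamma_\beta(0))>\e$, then such a needle misses $W^\tau$ for small $\tau$. If not, then $\de(\gamma_\beta(0),\gamma_\alpha(\e))=\e$ for some $\alpha\in S$. In that case (c) gives first $\gamma_\beta(\e)=\gamma_\alpha(\e)$ and then $\gamma_\beta(\e/2)=\gamma_\alpha(\e/2)$, so $\beta=\alpha\in S$. Thus
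\[
\limsup_{\tau\downarrow0}\frac1\tau\int 1_{W^\tau}(\gamma_\beta(t))\,h_\beta(t)\,dt\le1_S(\beta)\,h_\beta(0).
\]
Since $b_\beta\geq\e$, concavity gives $h_\beta(t)\le4^nh_\beta(t')$ for $-\e<t\le0<t'<\e/2$. So these averages, and $h_\beta(0)$, are dominated by $2\cdot4^n\e^{-1}\int_0^{\e/2}h_\beta$. This bound is $\q$-integrable because $\m(F_\e)<\infty$. By \eqref{fatou},
\[
\int_Sh_\alpha(\e)\,d\q\le(1+\e H)\int_{S\cap\{a_\alpha<0\}}h_\alpha(0)\,d\q<\infty ,
\]
which contradicts the choice of $S$.

Now put $g=h_\alpha^{1/n}$ and $\ell(t)=1+Ht/n$. Since $1+\e H\le\ell(\e)^n$, the concave function $g-g(0)\ell$ vanishes at $0$ and is non-positive at $\e$. It is therefore non-positive at $t+\e$, that is, $c:=g(t+\e)/\ell(t+\e)\le g(0)$. The concave function $g-c\ell$ is then non-negative at $0$ and at $t+\e$, hence at $t$. So $g(t+\e)/g(t)\le\ell(t+\e)/\ell(t)$, which implies \eqref{ratio}.
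\end{proof}

\begin{proposition}\label{slide}
Let $E\prec_HF$, $s\geq0$ and $U\supset E_s$. Let $\rho=0$, or let $\rho\in(0,s)$ satisfy $F\subset E_{s-\rho}$. Then
\[
\m(F_{s+\e}\setminus U_\e)\le\exp\Big(\frac{\e H}{1+H\rho/n}\Big)\,\m(F_s\setminus U).
\]
\end{proposition}

\begin{proof}
On $Z=F_{s+\e}\setminus U_\e$ we have $\de_E\geq s+\e>\de_F$. If $\rho>0$, then also $\de_F\geq\rho+\e$ on $Z$. Up to a null set, $Z$ is the union of
\[
Z'=F_\e\setminus U_\e\qquad\text{and}\qquad Z''=Z\cap\{\de_F>\e,\ \de_U>\e\}\subset O .
\]
If $\rho>0$, then $Z'$ is empty. In any case \eqref{hall} gives $\m(Z')\le e^{\e H}\m(F\setminus U)$.

If $\gamma_\alpha(t+\e)\in Z''$, then $t>0$, $t\geq\rho$ and $\gamma_\alpha(t)\in F_s\setminus(F\cup U)$. By Lemma \ref{needle} and (b),
\[
\m(Z'')\le\exp\Big(\frac{\e H}{1+H\rho/n}\Big)\m\big(F_s\setminus(F\cup U)\big).
\]
The claim follows by adding the two estimates.
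\end{proof}

\begin{corollary}\label{par}
Let $E\prec_HF$ and $s\in\e\mathbb N$, and let $\rho$ be as above. Then
\begin{align}
\m(F_s\setminus E_s)&\le e^{Hs}\,\m(F\setminus E),\label{vol}\\
C_\e(F_s)-C_\e(E_s)&\le\frac{e^{H(s+\e)}}{1+H\rho/n}\,H\m(F\setminus E).\label{capinc}
\end{align}
In particular, if $E$ minimizes $P_\e$ among the supersets of $A$, then $E$ is an $\e$-hull and $C_\e(E_s)=C_\e(A_s)$ for $s\in\e\mathbb N$.
\end{corollary}

\begin{proof}
For \eqref{vol}, iterate the proposition with $U=E_{k\e}$ and $\rho=0$. For \eqref{capinc}, take $U\supset E_s$. Then
\[
C_\e(F_s)-P_\e(U)\le P_\e(U\cup F_s)-P_\e(U)=\frac{\m(F_{s+\e}\setminus U_\e)-\m(F_s\setminus U)}\e .
\]
Now use the proposition, the inequality $e^x-1\le xe^x$, and \eqref{vol}. For the last claim note that $A\prec_0E$.
\end{proof}

\section{The Minkowski inequality}

\subsection{Small increments}
The next proposition replaces the monotonicity of $|\Sigma|^{-\nu}\int_\Sigma H$ along the inverse mean curvature flow. Its proof slices a set by minimizers with increasing multiplier, a device that goes back to \cite{BGT87}.

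\begin{proposition}\label{step}
For every $\eta\in(0,1)$ there is $\kappa=\kappa(N,\theta,\eta)\in(0,\frac14]$ with the following property. Let $E$ be an $\e$-hull and $E\prec_HF$ with $H>0$. Put $D=P_\e(F)-P_\e(E)$ and let $s\in\e\mathbb N$. Then
\begin{equation}\label{rough}
C_\e(F_s)-C_\e(E_s)\le e^{H(s+\e)}D .
\end{equation}
If moreover $Hs\le\kappa$, $\e\le\kappa s$ and $D\le\kappa Hs^N$, then
\begin{equation}\label{fine}
C_\e(F_s)-C_\e(E_s)\le\big(1+(\nu+\eta)Hs\big)D .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $k\geq4/\eta$, and put $H_i=iH/k$ and $G^0=E$. For $1\le i\le k$ let $G^i$ minimize $P_\e-H_i\m$ among the sets between $G^{i-1}$ and $F$. Since $E\prec_HF$, we may take $G^k=F$. Clearly $G^{i-1}\prec_{H_i}G^i$.

Put $v_i=\m(G^i\setminus G^{i-1})$. The minimality of $G^{i-1}$, or the hull property if $i=1$, gives $H_{i-1}v_i\le P_\e(G^i)-P_\e(G^{i-1})$. Hence
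\begin{equation}\label{sum}
\sum_iH_{i-1}v_i\le D,\qquad\sum_iH_iv_i\le D+\frac Hk\,\m(F\setminus E).
\end{equation}
By \eqref{capinc},
\begin{equation}\label{tele}
C_\e(F_s)-C_\e(E_s)\le\sum_i\varphi_iH_iv_i,\qquad\varphi_i=\frac{e^{H_i(s+\e)}}{1+H_i\rho_i/n},
\end{equation}
where either $\rho_i=0$ or $G^i\subset(G^{i-1})_{s-\rho_i}$. Taking all $\rho_i=0$ and letting $k\to\infty$ proves \eqref{rough}.

For \eqref{fine} it suffices to achieve $\varphi_i\le1+(\nu+\eta)Hs$ for all $i$. If $H_i\le\eta H/2$, take $\rho_i=0$. Then $\varphi_i\le\exp(\eta(1+\kappa)Hs/2)\le1+\eta Hs$ for small $\kappa$.

If $H_i>\eta H/2$, then $H_{i-1}\geq\eta H/4$. So $v_i\le4\kappa s^N/\eta$ by \eqref{sum}. For $\kappa\le\eta/16$ there is $\delta\in\e\mathbb N$ with $\eta s/16\le\delta\le\eta s/8$. Suppose that some $x\in G^i$ lies outside $(G^{i-1})_{2\delta}$. Then $B_\delta(x)\subset(G^i)_\delta\setminus(G^{i-1})_\delta$, and \eqref{bg} and \eqref{vol} give
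\[
\theta\omega_N(\eta s/16)^N\le e^{H\delta}v_i\le 4e\kappa s^N/\eta .
\]
This is false for small $\kappa$. So we may take $\rho_i=(1-\eta/4)s$. Using $\log(1+x)\geq x-x^2/2$ we get
\[
\log\varphi_i\le H_is\Big(1+\kappa-\frac{1-\eta/4}n+\frac\kappa2\Big)\le Hs\Big(\nu+\frac\eta4+2\kappa\Big).
\]
As $Hs\le\kappa$, this gives the required bound for small $\kappa$.
\end{proof}

\subsection{Growth of the capacity}

\begin{proposition}\label{growth}
If $A$ is open, then
\[
\limsup_{s\downarrow0}\frac{\Cp(A_s)-\Cp(A)}s\geq n\Gamma\Cp(A)^\nu .
\]
\end{proposition}

\begin{proof}
Put $p_0=\Cp(A)$, which is positive by Lemma \ref{cap}(ii). Suppose that the upper limit is smaller than $\mu p_0^\nu$ for some $\mu\in(0,n\Gamma)$.

\smallskip
\emph{Step 1: parameters.} We choose $p_*>p_0$, $a\in(\nu,1)$, $\beta>1$ and $\eta\in(0,1)$ such that $(\nu+\eta)\beta<a$ and
\[
\int_{p_0}^{p_*}\frac{p\,dp}{\beta B(p)}>\frac{p_*^{N/n}}{N\Gamma},\qquad\text{where }B(p):=\mu p_0^{\nu-a}p^a .
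\]
To see that this is possible, note that for $a=\nu$ and $\beta=1$ the integral equals $n(p_*^{N/n}-p_0^{N/n})/(N\mu)$. So we take $p_*$ large, then $a$ close to $\nu$, and then $\beta-1$ and $\eta$ small. Let $\kappa$ be given by Proposition \ref{step}.

For $J\in\mathbb N$ put
\[
\zeta=\frac{p_*-p_0}J,\qquad p_j=p_0+j\zeta,\qquad H_j=\frac{\beta B(p_{j+2})}{p_{j+2}} .
\]
Since $B(p)/p$ is decreasing,
\begin{equation}\label{p1}
H_j\le\frac{\beta B(p)}p\quad\text{and}\quad(\nu+\eta)H_j\le B'(p)\qquad\text{for }p\in[p_j,p_{j+2}].
\end{equation}
As $\beta>1$, we can fix $J$ so large that
\begin{gather}
\omega^j:=H_jp_j-B(p_{j+1})-2\zeta H_j>0\qquad(0\le j<J),\label{p2}\\
\int_{p_1}^{p_J}\frac{p\,dp}{\beta B(p)}>\frac{p_{J+1}^{N/n}}{N\Gamma}.\label{p3}
\end{gather}
Next we choose negative powers of two $\delta_{J-1},\dots,\delta_0$, in this order, so small that
\begin{equation}\label{p4}
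H_0\delta_j\le\kappa,\qquad\delta_jH_jp_j\le\zeta,\qquad\delta_jp_j\le\kappa\delta_i^N\quad(i>j),
\end{equation}
and $\Cp(A_{\delta_j})-p_0<\delta_jB(p_0)$. By Lemma \ref{cap}(i) there is a negative power of two $\e\le\kappa\min_j\delta_j$ with
\[
p_0\le C_\e(A)<p_1,\qquad C_\e(A_{\delta_j})-C_\e(A)<\delta_jB(p_0)\quad(0\le j<J).
\]

For an $\e$-hull $E$ let
\[
M_i(E)=\frac{C_\e(E_{\delta_i})-P_\e(E)}{\delta_i}.
\]
This is its total mean curvature seen at scale $\delta_i$. We will construct $\e$-hulls $E^0,\dots,E^J$ such that
\begin{gather}
p_j\le P_\e(E^j)<p_{j+1},\qquad M_i(E^j)\le B(P_\e(E^j))\quad(j\le i<J),\label{i1}\\
\m(E^j)\geq\int_{P_\e(E^0)}^{P_\e(E^j)}\frac{p\,dp}{\beta B(p)}.\label{i2}
\end{gather}
For $j=J$ this contradicts \eqref{iso} and \eqref{p3}. For $E^0$ we take a minimizer of $P_\e$ among the supersets of $A$. It has the required properties by Corollary \ref{par}.

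\smallskip
\emph{Step 2: one move.} Let $E^j$ be given, $j<J$. Write $H=H_j$ and $\delta=\delta_j$. Suppose that $E$ is an $\e$-hull with $P_\e(E^j)\le P_\e(E)<p_{j+1}$ and
\begin{equation}\label{i3}
M_j(E)\le M_j(E^j)+2H\big(P_\e(E)-P_\e(E^j)\big).
\end{equation}
By \eqref{i1} and \eqref{p2} we then have $M_j(E)\le Hp_j-\omega^j$.

Let $F$ minimize $G\mapsto P_\e(G)-H\m(G\cap E_\delta)$ among the supersets of $E$. Comparison with larger sets shows that $F$ is an $\e$-hull. Comparison with smaller sets shows that $E\prec_HF$. In particular $D=P_\e(F)-P_\e(E)$ satisfies
\begin{equation}\label{m0}
0\le D\le H\m(F\setminus E).
\end{equation}
Comparison with the supersets of $E_\delta$ gives $P_\e(F)+H\m(E_\delta\setminus F)\le C_\e(E_\delta)$. Therefore
\begin{equation}\label{m1}
D+H\m(E_\delta\setminus F)\le\delta M_j(E)\le\delta(Hp_j-\omega^j).
\end{equation}
Since $E$ is an $\e$-hull,
\[
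\m(E_\delta\setminus E)=\e\sum_{0\le k<\delta/\e}P_\e(E_{k\e})\geq\delta p_j .
\]
Together with \eqref{m1}, this yields a definite gain of volume:
\begin{equation}\label{m2}
\m(F\setminus E)\geq\delta\omega^j/H .
\end{equation}
Also $D\le\delta Hp_j$ by \eqref{m1}. So \eqref{p4} gives $P_\e(F)<p_{j+2}$, and $D\le\kappa H\delta_i^N$ for $i>j$. We apply \eqref{rough} with $s=\delta$, noting that $e^{H(\delta+\e)}\le1+2H\delta$, and \eqref{fine} with $s=\delta_i$. This gives
\begin{equation}\label{m3}
M_j(F)\le M_j(E)+2HD,\qquad M_i(F)\le M_i(E)+(\nu+\eta)HD\quad(i>j).
\end{equation}

\smallskip
\emph{Step 3: iteration.} By \eqref{m3}, the set $F$ again satisfies \eqref{i3}. Starting from $E^j$, we can thus repeat the move as long as $P_\e<p_{j+1}$. During this time the volume is bounded by \eqref{iso}. So by \eqref{m2} we arrive, after finitely many moves, at an $\e$-hull $E^{j+1}$ with $p_{j+1}\le P_\e(E^{j+1})<p_{j+2}$.

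Sum \eqref{m0} and the second inequality in \eqref{m3} over these moves, and use \eqref{p1}. This gives \eqref{i1} and \eqref{i2} for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The function $\phi(t)=\Cp(A_t)^{1/n}$ is non-decreasing, and positive for $t>0$. At each $t>0$ where it is differentiable, Proposition \ref{growth} applied to $A_t$ gives $\phi'(t)\geq\Gamma$. Hence $\phi(s)-\phi(0)\geq\int_0^s\phi'\geq\Gamma s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the needles of $\de_A$. Let $U\supset A$ and $0<\sigma<\sigma+\e<s$. Almost every point of $A_{\sigma+\e}\setminus U_\e$ has distance larger than $\e$ from $U$ and has the form $\gamma_\alpha(t+\e)$ with $0<t<\sigma$. Then $\gamma_\alpha(t)\in A_\sigma\setminus U$. Consequently
\begin{align*}
P_\e(U\cup A_\sigma)-P_\e(U)&=\frac{\m(A_{\sigma+\e}\setminus U_\e)-\m(A_\sigma\setminus U)}{\e}\\
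&\le\int_Q\int_{\{0<t<\min(\sigma,\,b_\alpha-\e)\}}\frac{(h_\alpha(t+\e)-h_\alpha(t))^+}\e\,dt\,d\q\\
&\le\int_Q\int_0^{\min(s,b_\alpha)}(h_\alpha')^+\,dt\,d\q=\int_{A_s\setminus\overline A}(\Delta\de_A)^+\,d\m .
\end{align*}
We take the infimum over $U$ and let $\e\downarrow0$. Then we apply Theorem \ref{main1} and let $\sigma\uparrow s$. This yields
\[
\int_{A_s\setminus\overline A}(\Delta\de_A)^+\,d\m\geq\big(\Cp(A)^{1/n}+\Gamma s\big)^n-\Cp(A)\geq s\,n\Gamma\Cp(A)^\nu .
\]

Finally, let $A$ be outward minimizing and let $f$ be admissible for $\Cp(A)$. The coarea formula gives $\int\lip f\,d\m\geq\int_0^1\Per(\{f>t\})\,dt\geq\Per(A)$. So $\Cp(A)\geq\Per(A)$.
\end{proof}

\section{Rigidity}

Let $X$ be $\RCD(0,N)$ with $N>2$, so that $\nu>0$. Put
\[
p(t)=\Gamma^n(r+t)^n,\qquad H(t)=\frac{p'(t)}{p(t)}=\frac n{r+t}.
\]
Until the last paragraph of this section we assume equality in \eqref{bm} for some $s>0$. By Theorem \ref{main1} we then have $\Cp(A_t)=p(t)$ for all $t\in[0,s]$.

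\subsection{Maximal extremal sets}
For $t\in[0,s)$ let $\mathcal K_t$ be the family of compact sets $K\supset A_t$ with $\Cp(K_\sigma)\le p(t+\sigma)$ for all $\sigma\in(0,s-t)$. It contains $\overline{A_t}$. It is closed under Hausdorff limits, and under finite unions by submodularity of $\Cp$.

For fixed $\sigma$ the volumes $\m(K_\sigma)$, $K\in\mathcal K_t$, are bounded by Lemma \ref{cap}(ii). So by \eqref{bg} the union of all members is bounded. Its closure $K^t$ is therefore the largest element of $\mathcal K_t$. It follows from the definition that
\[
\Cp(K^t)=p(t),\qquad \overline{(K^t)_\delta}\subset K^{t+\delta},\qquad \bigcap_{t>0}K^t=K^0=:A^* .
\]

\begin{lemma}\label{out}
Let $I\subset(0,s)$ be a compact interval and $\beta\in(0,1)$. There is $\delta>0$ such that
\[
\Cp(G)\geq p(t)+\beta H(t)\,\m(G\setminus K^t)\qquad\text{whenever }t\in I,\ A_t\subset G\subset K^{t+\delta}.
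\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ with $(\nu+\eta)\beta<\nu$, and let $\kappa$ be as in Proposition \ref{step}. Choose a small negative power of two $\sigma_0$, and then a small $\delta>0$, such that for all $t\in I$ we have $t+\sigma_0+\delta<s$, $H(t)\sigma_0\le\kappa$,
\[
p(t+\delta)-p(t)<\kappa\beta H(t)\sigma_0^N,
\]
and
\begin{equation}\label{gap}
\big(1+\sigma_0H(t+\delta)/n\big)^{n-1}>1+(\nu+\eta)\beta H(t)\sigma_0 .
\end{equation}

Fix $t\in I$ and put $W=K^{t+\delta}$. For $\e=2^{-k}$ let $E^\e$ minimize $P_\e$ among the supersets of $K^t$. Let $F^\e$ minimize $P_\e-\beta H(t)\m(\cdot\cap W)$ among the supersets of $E^\e$. Then $E^\e\prec_{\beta H(t)}F^\e$.

If $U\supset F^\e\cap W$, then minimality and \eqref{sub} give $P_\e(F^\e)\le P_\e(U\cup E^\e)\le P_\e(U)$. Hence $P_\e(F^\e)=C_\e(F^\e\cap W)$. Along a subsequence, these numbers converge to some $p_*\in[p(t),p(t+\delta)]$, and the closures of $F^\e\cap W$ converge in the Hausdorff distance to a compact set $K\supset K^t$.

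By Lemma \ref{cap}(i), for $0<\sigma'<\sigma$,
\begin{equation}\label{sandwich}
p_*\le\Cp(K_{\sigma'})\le\liminf_{\e\downarrow0}C_\e(F^\e_\sigma).
\end{equation}
Together with Theorem \ref{main1}, this gives
\[
\liminf_{\e\downarrow0} C_\e(F^\e_{\sigma_0})\geq\Phi(p_*),\qquad\text{where }\Phi(p)=(p^{1/n}+\Gamma\sigma_0)^n .
\]
On the other hand, Corollary \ref{par} gives $C_\e(E^\e_\sigma)\to p(t+\sigma)$ for dyadic rationals $\sigma\in(0,s-t)$. Since $p(t+\sigma_0)=\Phi(p(t))$, inequality \eqref{fine} yields
\[
\Phi(p_*)-\Phi(p(t))\le\big(1+(\nu+\eta)\beta H(t)\sigma_0\big)\big(p_*-p(t)\big).
\]
On $[p(t),p(t+\delta)]$, the derivative $\Phi'$ is at least the left side of \eqref{gap}. Hence $p_*=p(t)$.

Now \eqref{rough} and \eqref{sandwich} show that $K\in\mathcal K_t$. So $K=K^t$, and $\limsup\m(F^\e\cap W)\le\m(K^t)$. For $U\supset G$, compare $F^\e$ with $U\cup E^\e$ and use \eqref{sub}:
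\[
P_\e(F^\e)-\beta H(t)\m(F^\e\cap W)\le P_\e(U)+P_\e(E^\e)-C_\e(A_t)-\beta H(t)\m(G\cup K^t).
\]
The claim follows by taking the infimum over $U$ and letting $\e\downarrow0$.
\end{proof}

\subsection{Cone structure}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $d=\de_{A^*}$ and $V(t)=\m(K^t)$. Apply Lemma \ref{out} with $G=K^{t+\delta'}$ for $\delta'\le\delta$. It shows that $V$ is locally Lipschitz on $(0,s)$ with $V'\le p'/H=p$. Also $V(0+)=V(0)$.

On the other hand $\{d\le t\}\subset K^t$, and $\m(\{0<d<t\})\geq\int_0^tp$ by \eqref{steiner}. Hence
\begin{equation}\label{push}
\m(\{d\le t\})=\m(K^t)=\m(A^*)+\int_0^tp\qquad(0<t<s).
\end{equation}

Let $\phi\geq0$ be Lipschitz with compact support in $W=\{t_1<d<t_2\}$, where $0<t_1<t_2<s$. Fix $\beta<1$ and put $g=d-\tau\phi$. For small $\tau>0$ we have $\{t_1<g<t_2\}=W$, and Lemma \ref{out} applies to $G=\{g\le t\}$ for all $t\in[t_1,t_2]$. By Lemma \ref{cap}(iii) and \eqref{push},
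\begin{align*}
\int_W|\nabla g|\,d\m&\geq\int_{t_1}^{t_2}\Big(p(t)+\beta H(t)\m(\{g\le t<d\})\Big)dt\\
&=\m(W)+\beta\int_W\int_{d-\tau\phi}^dH(t)\,dt\,d\m .
\end{align*}
Since $|\nabla d|=1$ a.e.\ on $W$, differentiating at $\tau=0$ and letting $\beta\uparrow1$ gives
\[
-\int\langle\nabla d,\nabla\phi\rangle\,d\m\geq\int H(d)\,\phi\,d\m .
\]
For $\phi=\psi(d)$ this is an equality, by \eqref{push} and $p'=Hp$. For general $\phi$, choose $\psi$ with compact support in $(0,s)$ and $\psi(d)\geq\phi$. Applying the inequality also to $\psi(d)-\phi$ shows that equality holds for $\phi$. Thus $\mathbf\Delta d=H(d)\m$ on $\{0<d<s\}$.

By \eqref{rep}, almost every needle of $d$ has density $h_\alpha(t)=c_\alpha(r+t)^n$ for $t<\min(s,b_\alpha)$. Letting $t\downarrow0$ in the derivative of \eqref{push} gives $\int c_\alpha\,d\q=\Gamma^n$. By concavity, $h_\alpha(t)\le c_\alpha(r+t)^n$ on the whole needle. Hence $\m(\{0<d<t\})\le\int_0^tp$ for all $t>0$.

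The reverse inequality is \eqref{steiner}. So almost every needle has $b_\alpha=\infty$ and $h_\alpha(t)=c_\alpha(r+t)^n$ for all $t$, and \eqref{rep} gives \eqref{cone}. The local isometry is provided by Theorem \ref{gv}, applied to $v=(r+d)^2/2$ on $X\setminus A^*$.

Conversely, assume \eqref{cone} for some compact $A^*\supset A$. By \eqref{rep}, almost every needle of $\de_{A^*}$ is infinite and has density $c_\alpha(r+t)^n$. The definition of $\theta$ forces $\int c_\alpha\,d\q=\Gamma^n$. Lemma \ref{cap}(iii) then gives $\int_a^b\Cp(A_t)\,dt\le\int_a^bp$ for all $0<a<b$. By monotonicity $\Cp(A_t)\le p(t)$ for all $t>0$. So \eqref{bm} is an equality for every $s>0$.
\end{proof}

\end{document}
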